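# A COUNTING PROOF OF THE NON-AMENABILITY OF SCHREIER GRAPHS FOR QUASICONVEX SUBGROUPS OF HYPERBOLIC GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of I. Kapovich's theorem that infinite index quasiconvex subgroups of non-elementary hyperbolic groups have non-amenable Schreier graphs. The proof uses one thin quadrilateral and one double count.

## 1. Introduction

Non-amenability of a connected graph of bounded degree is a linear isoperimetric inequality: the boundary of every finite set of vertices has size at least a fixed positive multiple of the size of the set (see Section 2). This note is concerned with the following graphs.

**Definition 1.1.** Let $A$ be a *marked finite generating set* of a group $G$, that is, a finite alphabet with a map $\pi:A\to G$ whose image generates $G$. For $H\le G$, the *Schreier graph* $\Gamma(G,H,A)$ has the cosets $Hg$ as vertices, and one edge from $Hg$ to $Hg\pi(a)$ for each coset $Hg$ and each $a\in A$. The case $H=1$ gives the Cayley graph $\Gamma(G,A)$.

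The group $G$ is *hyperbolic* if, for some $\delta$, every point on a side of a geodesic triangle in $\Gamma(G,A)$ is within $\delta$ of one of the other two sides. It is *non-elementary* if it is not virtually cyclic. A subgroup $H$ is *$\epsilon$-quasiconvex* if geodesics joining elements of $H$ stay within $\epsilon$ of $H$, and *quasiconvex* if this holds for some $\epsilon$.

We reprove the main result of [10].

**Theorem 1.2** (Kapovich). *If $H$ is a quasiconvex subgroup of infinite index in a non-elementary hyperbolic group $G$, then $\Gamma(G,H,A)$ is non-amenable for every marked finite generating set $A$ of $G$.*

The proof in [10] constructs a quasiconvex free subgroup of rank two that meets every conjugate of $H$ trivially, and then verifies Gromov's doubling condition along its orbits. As I recall it (I have not been able to check the text), the journal version [11] argues more briefly. It uses estimates on Gromov products to show that $G\to H\backslash G$ is boundedly many-to-one near shortest coset representatives far from $H$, and then transfers the doubling condition from the non-amenable group $G$ to the Schreier graph.

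The theorem also follows from two later results taken together. F. Dahmani, D. Futer and D. Wise [5] proved that $H$ has a smaller exponential growth rate than $G$. R. Coulon, F. Dal'Bo and A. Sambusetti [4] proved that the two rates agree exactly when the Schreier graph is amenable. These results rest on automatic structures and on transfer operators, respectively.

The proof below obtains the isoperimetric inequality directly. It requires no subgroup in special position with respect to $H$, no control of the fibers of $G\to H\backslash G$, no doubling criterion and no boundary at infinity. Even the non-amenability of $G$ is not an input. Apart from the definitions, we use only that $G$ grows faster than linearly.

The idea is visible when $G$ is free with basis $\{a,b\}$. At all but finitely many vertices of the Schreier graph, one edge leads towards the base vertex and three lead away from it. Charging each edge to its farther endpoint shows that a finite set $S$ spans at most $|S|+O(1)$ edges. There are $4|S|$ edge-ends at $S$, so at least $2|S|-O(1)$ edges leave $S$. In a general hyperbolic group we replace edges by steps of length at most $2r$. The one geometric ingredient, Proposition 3.3, says that far from $H$, the steps from a given point that fail to lead away from $H$ all end in a single ball of radius about $r$. For a suitable $r$ such steps are a minority, and the same count applies.

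Both ingredients have precedents. Comparing outward with inward edges is a classical way to obtain spectral and isoperimetric bounds; see J. Dodziuk and L. Karp [7] and [1, Section 6]. Proposition 3.3 is a variant of the fact that an intersection of two balls in a hyperbolic space is nearly a ball; see I. Chatterji and G. Niblo [3] and [12, Lemma 3.7]. In our version one of the balls is replaced by a neighborhood of $H$. The contribution of this note is to combine the two ideas, and we prove what we need of each. The argument also gives an explicit bound for the Cheeger constant, whose dependence on $\epsilon$ is optimal in general (Remark 4.1).

## 2. Non-amenability and the Cheeger constant

**Definition 2.1.** Let $Y$ be a connected graph of bounded degree. For a set $S$ of vertices, let $\partial S$ consist of the vertices outside $S$ that have a neighbor in $S$. The *Cheeger constant* of $Y$ is
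$$\iota(Y):=\inf\{|\partial S|/|S| \;:\; S \text{ finite and nonempty}\}.$$
We call $Y$ *non-amenable* if $\iota(Y)>0$.

The other common definition asks that the simple random walk on $Y$ have spectral radius less than $1$. The two conditions are equivalent for all connected graphs of bounded degree (see [6] and [2, Theorem 51]), and [10] uses them interchangeably.

## 3. Hyperbolic groups and their quasiconvex subgroups

**Convention 3.1.** Let $G$, $H$ and $A$ be as in Theorem 1.2, and let $d$ be the metric of $\Gamma(G,A)$. We take the hyperbolicity constant $\delta$ and the quasiconvexity constant $\epsilon$ to be nonnegative integers. Put
$$B_n:=\{g\in G : d(1,g)\le n\},\qquad \beta(n):=|B_n|.$$
Then $B_n=B_n^{-1}$, and every ball of radius $n$ in $G$ has $\beta(n)$ elements.

A non-elementary hyperbolic group contains a free group of rank two (see [9] and [8, Chapter 8]), so $\beta$ grows exponentially. This standard fact is used only in the next lemma.

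**Lemma 3.2.** *There is an integer $r\ge1$ such that $\beta(2r)>2\beta(r+4\delta)$.*

*Proof.* Otherwise, taking $r=t+4\delta$ gives $\beta(2t+8\delta)\le2\beta(t+8\delta)$ for all integers $t\ge1$. By induction $\beta(2^k+8\delta)\le2^k\beta(1+8\delta)$ for all $k\ge0$, which contradicts exponential growth. □

We fix such an $r$. The following statement is proved in Section 5.

**Proposition 3.3.** *Let $g\in G$ satisfy $d(g,H)>r+2\delta+\epsilon$. Then the set*
$$\{y\in G \;:\; d(g,y)\le2r \ \text{ and }\ d(y,H)\le d(g,H)\}$$
*is contained in a ball of radius $r+4\delta$ centered at an element of $G$.*

## 4. Proof of the main result

*Proof of Theorem 1.2.* Put $Y=\Gamma(G,H,A)$, $B=B_{2r}$ and $m=\beta(r+4\delta)$, so that $|B|>2m$. Define the *height* of a vertex $Hg$ to be $d(g,H)$, which is the length of a shortest element of $Hg$. The set $C$ of vertices of height at most $r+2\delta+\epsilon$ is finite.

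A *step* from a vertex $x$ is a pair $(x,u)$ with $u\in B$. It *ends* at $xu$, and its *reverse* is the step $(xu,u^{-1})$. Call the step *low* if the height of $xu$ is at most the height of $x$. If $x=Hg\notin C$, then there are at most $m$ low steps from $x$, because the corresponding elements $gu$ are distinct and lie in the set of Proposition 3.3.

Let $S$ be a finite nonempty set of vertices. We divide the $|B||S|$ steps from vertices of $S$ into two classes.

*Steps ending in $S$.* Reversal is an involution of this class, and of a step and its reverse at least one is low. So the class is at most twice as large as the set of low steps from $S$. It therefore has at most $2(m|S|+|B||C|)$ members.

*Steps ending outside $S$.* Let $(x,u)$ be such a step. The path from $x$ labeled by a shortest word for $u$ leaves $S$, and so passes through $\partial S$. Hence $x\in(\partial S)B$. There are at most $|B||\partial S|$ choices for $x$, so this class has at most $|B|^2|\partial S|$ members.

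Adding the two bounds gives
$$(|B|-2m)\,|S|\le 2|B||C|+|B|^2|\partial S|.$$
We have $|B|-2m\ge1$. Since $H$ has infinite index, the connected graph $Y$ is infinite, so also $|\partial S|\ge1$. Therefore
$$|S|\le\bigl(2|B||C|+|B|^2\bigr)\,|\partial S|. \tag{$*$}$$
The coefficient does not depend on $S$, and hence $\iota(Y)>0$. □

**Remark 4.1.** Since $2|C|\le2\beta(r+2\delta)\beta(\epsilon)\le|B|\beta(\epsilon)$, inequality $(*)$ yields
$$\iota(Y)\ge\frac{c}{\beta(\epsilon)},\qquad\text{where } c=\frac1{2\beta(2r)^2}\text{ depends only on } G \text{ and } A.$$

For $G=F(a,b)$ this is sharp up to the value of $c$. Start with the ball of radius $n$ in the Cayley tree. Add edges between its vertices until each vertex has one incoming and one outgoing edge with each label, and then delete one of the added edges. Let $H$ be the subgroup read along loops at $1$ in the resulting graph $\Delta$. Its Schreier graph $Y$ is $\Delta$ with two infinite trees attached, each by a single edge, so $H$ has infinite index. Reduced loops at $1$ stay in $\Delta$, so $H$ is $(n+1)$-quasiconvex. Taking $S$ to be the vertex set of $\Delta$ gives $\iota(Y)\le2/\beta(n)\le10/\beta(n+1)$.

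## 5. Constructing the smaller ball

*Proof of Proposition 3.3.* Choose $h\in H$ nearest to $g$, and let $p\in G$ be the point of a geodesic $[g,h]$ with $d(g,p)=r$. Then $d(p,H)>2\delta+\epsilon$. We show that $d(y,p)\le r+4\delta$ for every $y$ in the given set.

Choose $h'\in H$ nearest to $y$, and complete $[g,h]$ to a geodesic quadrilateral with vertices $g,h,h',y$. Cutting it into two triangles shows that $p$ is within $2\delta$ of a point $q$ on one of the other three sides. The side $[h,h']$ stays within $\epsilon$ of $H$, so it cannot contain $q$. Thus $q\in[y,z]$, where $z=g$ or $z=h'$.

In both cases $d(y,z)\le r+d(p,z)$, because
$$d(y,g)\le2r=r+d(p,g)\qquad\text{and}\qquad d(y,h')=d(y,H)\le d(g,H)\le r+d(p,h').$$
Consequently
$$d(y,p)\le d(y,q)+2\delta=d(y,z)-d(q,z)+2\delta\le d(y,z)-d(p,z)+4\delta\le r+4\delta. \qquad\square$$

## References

[1] F. Bauer, M. Keller and R. Wojciechowski, *Cheeger inequalities for unbounded graph Laplacians,* J. Eur. Math. Soc. **17** (2015), 259–271; arXiv:1209.4911

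[2] T. Ceccherini-Silberstein, R. Grigorchuk and P. de la Harpe, *Amenability and paradoxical decompositions for pseudogroups and discrete metric spaces,* Proc. Steklov Inst. Math. **224** (1999), 57–97

[3] I. Chatterji and G. Niblo, *A characterization of hyperbolic spaces,* Groups Geom. Dyn. **1** (2007), 281–299; arXiv:math/0410035

[4] R. Coulon, F. Dal'Bo and A. Sambusetti, *Growth gap in hyperbolic groups and amenability,* Geom. Funct. Anal. **28** (2018), 1260–1320; arXiv:1709.07287

[5] F. Dahmani, D. Futer and D. Wise, *Growth of quasiconvex subgroups,* Math. Proc. Cambridge Philos. Soc. **167** (2019), 505–530; arXiv:1602.08085

[6] J. Dodziuk, *Difference equations, isoperimetric inequality and transience of certain random walks,* Trans. Amer. Math. Soc. **284** (1984), 787–794

[7] J. Dodziuk and L. Karp, *Spectral and function theory for combinatorial Laplacians,* in "Geometry of random motion", Contemp. Math. **73**, Amer. Math. Soc., 1988, 25–40

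[8] E. Ghys and P. de la Harpe (editors), *Sur les groupes hyperboliques d'après Mikhael Gromov,* Progress in Mathematics **83**, Birkhäuser, 1990

[9] M. Gromov, *Hyperbolic groups,* in "Essays in group theory", MSRI Publ. **8**, Springer, 1987, 75–263

[10] I. Kapovich, *The non-amenability of Schreier graphs for infinite index quasiconvex subgroups of hyperbolic groups,* preprint, January 2002; arXiv:math/0201076

[11] I. Kapovich, *The nonamenability of Schreier graphs for infinite index quasiconvex subgroups of hyperbolic groups,* Enseign. Math. (2) **48** (2002), 359–375

[12] S. Wenger, *Characterizations of metric trees and Gromov hyperbolic spaces,* arXiv:math/0603539
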